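\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\title[Null series for Hermite expansions]{Null series and the failure of Cantor's theorem for Hermite expansions in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
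\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove that Cantor's uniqueness theorem fails for Hermite expansions in every dimension $n\ge5$: there is a non-zero compactly supported distribution whose Hermite series, summed by eigenspaces, converges absolutely to zero at every point of $\RR^n$. The construction uses layers supported on small pieces of hyperplanes, whose Mehler transforms cancel, exactly or to high order, on their own supports. As a consequence, for $n\ge18$ there is a non-trivial Hermite series that converges to zero everywhere and whose coefficients tend to zero. Any prescribed power decay of the coefficients can be achieved in sufficiently high dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns the uniqueness problem for expansions in eigenfunctions of the Hermite operator
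$$\LL=-\Delta+|x|^2,\qquad x\in\RR^n.$$
The Hermite functions $h_\xi$, $\xi\in\NN_0^n$, satisfy $\LL h_\xi=(2|\xi|+n)h_\xi$. By a \emph{Hermite series} we mean a series
\begin{equation}\label{eq:series}
\sum_{k\in\NN_0}Y_k(x),\qquad Y_k=\sum_{|\xi|=k}c_\xi h_\xi,
\end{equation}
summed in the order of increasing eigenvalues. We call it a \emph{null series} if it converges to zero at every $x\in\RR^n$, with no exceptional set. The uniqueness problem asks whether all the coefficients of a null series must vanish.

We show that the answer is negative for every $n\ge5$ (Theorem~\ref{th:main}). Our null series is the Hermite expansion of a compactly supported distribution, and it satisfies $\sum_k|Y_k(x)|<\infty$ for every $x$. We also construct non-trivial null series whose coefficients tend to zero at a power rate (Theorem~\ref{th:coeff}).

For trigonometric series in one variable, uniqueness is Cantor's theorem \cite{Cantor}. On the torus $\mathbb{T}^n$, the analogue of \eqref{eq:series} is spherical summation. In that setting, uniqueness for $n=2$ follows from the works of Shapiro \cite{Shapiro} and Cooke \cite{Cooke}. It was proved in all dimensions by Bourgain \cite{Bourgain}, using the Cantor--Lebesgue theorem of Connes \cite{Connes}; see \cite{AW} for extensions. Bourgain's theorem requires no hypothesis on the coefficients. Uniqueness also holds for unrestricted rectangular summation \cite{AFR,Tet}.

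The uniqueness theory of Hermite series in one variable was developed by Rudin \cite{Rudin} in 1951. To our knowledge, the problem has remained open in every dimension $n\ge2$, even for expansions of tempered distributions and even under the assumption $c_\xi\to0$. Our results show that the Hermite analogue of Bourgain's theorem is false, and that neither of these assumptions restores it in general. The dimensions $n=2,3,4$ are not decided here.

We study \eqref{eq:series} through its generating function $\sum_kz^kY_k(x)$. For a compactly supported distribution, this function is smooth on the closed unit disc except at $z=\pm1$, where it grows at most like a negative power of $|1-z^2|$. It is also multiplicative under tensor products. It is therefore enough to find two distributions whose generating functions are very small on alternating ranges of $|1-z^2|$, at each point $x$ and for all but finitely many ranges. Each of these distributions is a limit of finite sums of small flat layers. The generating function of a layer is small outside two thin tubes normal to it, and cancellation makes it small on the layer itself. By tilting the layers at each step, we ensure that a point outside the limit set and its antipode belongs to only finitely many tubes.

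Exact cancellation comes from odd reflection, which is available for $\LL$ only across hyperplanes through the origin. Three variables are then needed in order to tilt a layer, and this leads to $n=6$. To reach $n=5$, we construct layers on arbitrary lines in the plane that satisfy an almost cancellation condition of any prescribed order (Lemma~\ref{lem:cancel}).

The closest earlier construction known to us is that of Kozma and Olevski\u{\i} \cite{KO}, who obtained by successive refinements a non-trivial trigonometric series whose partial sums tend to zero everywhere along a sparse subsequence. Each of our two factors is likewise small only on a sparse family of scales. Odd reflection is the classical reason why the Fourier series of $\delta'$ is Abel summable to zero everywhere. It also underlies the non-injectivity sets for spherical means studied in \cite{AQ}.

In Section~\ref{sec:prelim} we collect the facts we need about Mehler's kernel. In Section~\ref{sec:layers} we introduce atoms and layers and prove their decay and refinement properties (Lemmas~\ref{lem:decay} and~\ref{lem:refine}). Section~\ref{sec:null} contains the construction of null series. Section~\ref{sec:app} treats decaying coefficients and the Schr\"odinger equation, and shows that the partial sums of a non-trivial null series cannot be locally bounded. An elementary lemma on Taylor coefficients is proved in the appendix.

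\medskip
\textbf{Notation:} We write $\NN_0=\NN\cup\{0\}$ and $\DD=\{z\in\mathbb{C}:|z|<1\}$. Throughout,
$$s=s(z)=|1-z^2|,\qquad\text{so that}\qquad \min\{|1-z|,|1+z|\}\le s\le2\quad\forall z\in\DD.$$
The angle between unit vectors is denoted by $\angle(\omega,\omega')$, and $e_1,e_2,\dots$ is the canonical basis. The letter $B$ denotes the open ball of radius $3$ about the origin in the space under consideration. We write $X\lesssim Y$ if $X\le CY$. A subscript, as in $\lesssim_x$, indicates that $C$ may depend on the point $x$.

\section{Preliminaries}\label{sec:prelim}

In this section we recall Mehler's formula and derive two estimates from it. We refer to \cite[Chapter 1]{Than} for the standard facts on Hermite functions used below.

The one-dimensional Hermite functions are determined by
\begin{equation}\label{eq:gen}
\sum_{k\in\NN_0}h_k(y)\frac{t^k}{\sqrt{k!}}=\pi^{-1/4}\exp\Big(-\frac{y^2}{2}+\sqrt2\,yt-\frac{t^2}{2}\Big).
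\end{equation}
Their tensor products $h_\xi$ form an orthonormal basis of $L^2(\RR^d)$. We set $W_k=\operatorname{span}\{h_\xi:|\xi|=k\}$ and, for a tempered distribution $f$,
$$\PP_kf=\sum_{|\xi|=k}\ip{f,h_\xi}h_\xi.$$
The series $\sum_k\PP_kf$ converges to $f$ in $\mathscr{S}'(\RR^d)$. In particular, a non-zero $f$ has a non-trivial Hermite series.

For $z\in\DD$ let $\zeta=(1-z)/(1+z)$, so that $\operatorname{Re}\zeta>0$. Mehler's formula states that
\begin{equation}\label{eq:mehler}
M^d_z(x,y):=\sum_{\xi\in\NN_0^d}z^{|\xi|}h_\xi(x)h_\xi(y)
=\frac{\pi^{-d/2}}{(1-z^2)^{d/2}}\exp\Big(-\frac{|x-y|^2}{4\zeta}-\frac{\zeta|x+y|^2}{4}\Big).
\end{equation}
The exponential factor has modulus at most one. If $f$ is a compactly supported distribution on $\RR^d$, we define its \emph{Mehler transform} by
$$Gf(x,z)=\ip{f,M_z^d(x,\cdot)}=\sum_{k\in\NN_0}z^k\,\PP_kf(x),\qquad x\in\RR^d,\ z\in\DD.$$
The kernel \eqref{eq:mehler} factors along any orthogonal decomposition of $\RR^d$. For such a decomposition we have the first of the identities
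\begin{equation}\label{eq:sym}
G(f\otimes g)((x',x''),z)=Gf(x',z)\,Gg(x'',z),\qquad Gf(-x,z)=Gf(x,-z),
\end{equation}
while the second follows from the parity of $h_\xi$.

For $L\in\NN_0$ and $f$ supported in $B$, we put
$$\|f\|_{-L}=\sup\big\{|\ip{f,\vp}|:\vp\in C^\infty(\RR^d),\ \|\vp\|_{C^L(\overline B)}\le1\big\}.$$

\begin{Lemma}\label{lem:size}
Let $f$ be a distribution supported in $B$. Then $Gf$ extends smoothly to $\RR^d\times(\overline\DD\setminus\{\pm1\})$, and for $L,l\in\NN_0$,
$$|\partial_z^lGf(x,z)|\lesssim_x s^{-d/2-L-2l}\,\|f\|_{-L}\qquad\forall z\in\DD,$$
with a constant independent of $f$.
\end{Lemma}

\begin{proof}
The exponent in \eqref{eq:mehler} is a polynomial in $(x,y,z)$ divided by $1-z^2$. By induction, $\partial_z^l\partial_y^\gamma M^d_z(x,y)$ is the product of the exponential factor, a polynomial in $(x,y,z)$, and $(1-z^2)^{-d/2-|\gamma|-2l}$. Both assertions follow.
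\end{proof}

\begin{Lemma}\label{lem:smooth}
Let $g\in C_c^\infty(\RR^d)$. Then $Gg$ is bounded on $\RR^d\times\DD$. Moreover, for every $M\in\NN$ there is a constant $C$ such that, for all $z\in\DD$,
$$|Gg(x,z)|\le C|1-z|^M\ \text{ if }x\notin\supp g,\qquad |Gg(x,z)|\le C|1+z|^M\ \text{ if }-x\notin\supp g.$$
\end{Lemma}

\begin{proof}
The Hermite coefficients of $g$ decay rapidly and the functions $h_\xi$ are uniformly bounded. Hence $Gg(x,\cdot)$ is smooth on $\overline\DD$, and each of its derivatives is bounded uniformly in $x$. For every $l\in\NN_0$,
$$(z\partial_z)^lGg(x,\pm1)=2^{-l}\big((\LL-d)^lg\big)(\pm x),$$
and this vanishes if $\pm x\notin\supp g$. Taylor's formula at $z=\pm1$ gives the result.
\end{proof}

\section{Layers in the Hermite setting}\label{sec:layers}

In this section we define the building blocks of our null series. In Section~\ref{sec:cancel} we show that their Mehler transforms are small on their supports and away from thin tubes (Lemma~\ref{lem:decay}). In Section~\ref{sec:refine} we approximate them by sums of tilted atoms (Lemma~\ref{lem:refine}).

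\subsection{Almost cancellation and decay estimates}\label{sec:cancel}
In one variable, the Mehler transform of $\delta'$ vanishes identically at $x=0$. The next lemma provides a substitute at an arbitrary point.

\begin{Lemma}[Almost cancellation]\label{lem:cancel}
For each $m\in\NN$ there are real polynomials $b_0,\dots,b_{2m}$, not all zero, such that for every $\alpha\in\RR$,
$$\Big|\sum_{l=0}^{2m}b_l(\alpha)\,\partial_y^lM_z^1(\alpha,y)\big|_{y=\alpha}\Big|\lesssim_\alpha s^{m-1/2}\qquad\text{if }z\in\DD\text{ and }|1-z|\le1.$$
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:cancel}]
By \eqref{eq:mehler},
$$M_z^1(\alpha,\alpha+v)=M^1_z(\alpha,\alpha)\exp\Big(-\zeta\alpha v-\tfrac14(\zeta+\zeta^{-1})v^2\Big).$$
Let $E_l(\alpha,\zeta)$ be the $l$-th derivative of the last exponential at $v=0$. It is a real polynomial in $\alpha$, $\zeta$ and $\zeta^{-1}$. Its pole at $\zeta=0$ has order at most $l/2$, since $\zeta^{-1}$ occurs only together with $v^2$.

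We require the coefficients of $\zeta^{-m},\dots,\zeta^{m-1}$ in $\sum_{l=0}^{2m}b_lE_l$ to vanish. These are $2m$ homogeneous linear equations in $2m+1$ unknowns over the field $\RR(\alpha)$. Clearing denominators in a non-trivial solution gives polynomials $b_l$ for which $\sum_lb_lE_l$ is a polynomial in $(\alpha,\zeta)$ divisible by $\zeta^m$. If $|1-z|\le1$, then $|1+z|\ge1$ and so $|\zeta|\le\min\{1,s\}$. Since $|M_z^1(\alpha,\alpha)|\le s^{-1/2}$, the estimate follows.
\end{proof}

For instance, when $m=2$ one may take the operator $\partial_y^3-\frac32\alpha$.

\begin{Definition}[Atoms and layers]\label{def:atoms}
We consider the following two types of operators $A_\omega$, indexed by unit vectors $\omega\in\RR^d$.
\begin{enumerate}[\upshape(I)]
\item Here $d=3$ and $A_\omega=\partial_\omega$. A pair $(p,\omega)$ is admissible if $p\cdot\omega=0$. We set $L=1$ and $D=1$.
\item Here $d=2$, an integer $m\in\NN$ is fixed, and
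$$A_\omega\vp(y)=\sum_{l=0}^{2m}b_l(y\cdot\omega)\,\partial_\omega^l\vp(y),$$
with $b_l$ as in Lemma~\ref{lem:cancel}. Every pair $(p,\omega)$ is admissible. We set $L=2m$ and $D=1+2\max\{l+\deg b_l:b_l\ne0\}$.
\end{enumerate}
An atom is a triple $a=(p_a,\omega_a,c_a)$ with $p_a\in B$, $(p_a,\omega_a)$ admissible and $c_a\in\RR$. Its axis and its disc of radius $r>0$ are
$$\ell_a=p_a+\RR\omega_a,\qquad \Delta_a(r)=\{p_a+y:y\in\omega_a^\perp,\ |y|\le r\}.$$
We associate to $a$ a point distribution $\delta_a$ and layers $\Lambda_{a,r}$, given by
$$\ip{\delta_a,\vp}=c_aA_{\omega_a}\vp(p_a),\qquad \ip{\Lambda_{a,r},\vp}=c_a\int_{\omega_a^\perp}g_r(y)\,A_{\omega_a}\vp(p_a+y)\,dy,$$
where $g_r\in C_c^\infty(\omega_a^\perp)$ is non-negative, has integral one and is supported in $\{|y|\le r\}$.
\end{Definition}

We only use radii for which $\Delta_a(r)\subset B$. Once the type is fixed, we abbreviate
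$$\|f\|=\|f\|_{-(L+1)},\qquad \beta=\tfrac d2+L+1.$$
Thus $\beta=7/2$ for type I and $\beta=2m+2$ for type II, and Lemma~\ref{lem:size} gives
\begin{equation}\label{eq:bright}
|Gf(x,z)|\lesssim_x s^{-\beta}\|f\|.
\end{equation}
The functions $A_\omega\vp$ with $\|\vp\|_{C^{L+1}(\overline B)}\le1$ are uniformly Lipschitz on $B$. Hence $\delta_a$ depends continuously on $p_a$ in the norm $\|\cdot\|$, and
\begin{equation}\label{eq:shrink}
\|\Lambda_{a,r}-\delta_a\|\to0\qquad\text{as }r\to0.
\end{equation}

\begin{Definition}[Separated families]\label{def:sep}
A finite family $\cA$ of atoms of the same type is separated if $p_a\notin\ell_b$ for all distinct $a,b\in\cA$, and $p_a\notin-\ell_b$ for all $a,b\in\cA$. In that case $\rho(\cA)>0$ denotes the least of the following numbers: $1$; $\dist(p_a,\ell_b)$ for $a\ne b$; $\dist(p_a,-\ell_b)$ for all $a,b$; and $\dist(\ell_a,\ell_b)$ for the pairs with $\ell_a\cap\ell_b=\emptyset$.
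\end{Definition}

We write $\Lambda_{\cA,r}=\sum_{a\in\cA}\Lambda_{a,r}$. For $R\ge0$ we define the compact symmetric set
$$K(\cA,r,R)=\big\{x:|x|\le R,\ \dist(x,\ell_a\cup-\ell_a)\ge2r\ \ \forall a\in\cA\big\}\cup\bigcup_{a\in\cA}\big(\Delta_a(r)\cup-\Delta_a(r)\big).$$

\begin{Lemma}[Decay estimates for layers]\label{lem:decay}
Let $\cA$ be separated and $3r\le\rho(\cA)$. Let $M>0$ be arbitrary for type \textup{I}, and let $M=m-1/2$ for type \textup{II}. Then there is a constant $C=C(\cA,r,R,M)$ such that
$$|G\Lambda_{\cA,r}(x,z)|\le Cs^M\qquad\forall x\in K(\cA,r,R),\ z\in\DD.$$
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
It is enough to estimate the contribution of one atom $a=(p,\omega,c)$ of $\cA$. Write $x=t\omega+x_\perp$ and $p=\alpha\omega+p_\perp$, and let $g=g_r(\cdot-p_\perp)$, a function on $\omega^\perp\cong\RR^{d-1}$. The factorization of Mehler's kernel gives
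$$G\Lambda_{a,r}(x,z)=c\,\Phi(t,z)\,Gg(x_\perp,z),$$
where, for types I and II respectively,
$$\Phi(t,z)=\partial_yM_z^1(t,0)=\frac{2tz}{1-z^2}M^1_z(t,0),\qquad \Phi(t,z)=\sum_{l=0}^{2m}b_l(\alpha)\,\partial_y^lM_z^1(t,\alpha).$$
In both cases $|\Phi(t,z)|\lesssim s^{-L-1/2}$ for $t$ in a bounded set. Note also that
$$\dist(x,\pm\ell_a)=|\pm x_\perp-p_\perp|.$$
Points of $\pm\Delta_b(r)$ with $b\ne a$ are at distance at least $\rho(\cA)-r\ge2r$ from $\ell_a\cup-\ell_a$. Therefore the following two cases cover $K(\cA,r,R)$.

\medskip
\underline{Case 1: $\dist(x,\ell_a\cup-\ell_a)\ge2r$.} Neither $x_\perp$ nor $-x_\perp$ belongs to $\supp g$. By Lemma~\ref{lem:smooth}, $Gg(x_\perp,z)=O(s^N)$ for every $N$, and the estimate follows.

\medskip
\underline{Case 2: $x\in\Delta_a(r)\cup-\Delta_a(r)$.} By \eqref{eq:sym} we may assume that $x\in\Delta_a(r)$, so that $t=\alpha$. For type I we have $\alpha=0$, and $\Phi(t,z)=0$.

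Consider type II. If $|1-z|\le1$, we use Lemma~\ref{lem:cancel} and the boundedness of $Gg$. If $|1-z|>1$, then $|1+z|\le s$. Since $\dist(x,-\ell_a)\ge2r$, we have $-x_\perp\notin\supp g$, and Lemma~\ref{lem:smooth} again gives $Gg(x_\perp,z)=O(s^N)$ for every $N$.
\end{proof}

\subsection{Refinement of layers}\label{sec:refine}
We next replace each layer by many atoms whose directions differ from that of the layer by a controlled amount. The accuracy of the approximation may be chosen after the tilt.

\begin{Lemma}[Refinement]\label{lem:refine}
Let $\cA$ be a finite family of atoms of the same type such that $\angle(\omega_a,e_1)\le1/4$ and $\Delta_a(r)\subset B$ for all $a\in\cA$. Let $0<\theta\le1/(8D)$ and $\ve>0$. Then there is a separated family $\cA'$, each member $b$ of which is assigned a parent $a\in\cA$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item $\big\|\sum_{b\in\cA'}\delta_b-\Lambda_{\cA,r}\big\|<\ve$.
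\item If $a$ is the parent of $b$, then $\dist(p_b,\Delta_a(r))<\ve$ and $\theta\le\angle(\omega_a,\omega_b)\le D\theta$.
\item If $b\ne b'$ have the same parent, then $\ell_b\cap\ell_{b'}=\emptyset$ or $\angle(\omega_b,\omega_{b'})\ge\theta$.
\item For type \textup{I}, $\sum_{b\in\cA'}|c_b|=(\cos\theta)^{-1}\sum_{a\in\cA}|c_a|$.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:refine}]
Partition each disc $\Delta_a(r)$ into finitely many sets of small diameter, and concentrate the mass that $g_r(\cdot-p_a)$ gives to each set at one of its points. This approximates $\Lambda_{a,r}$ in norm, as closely as we wish, by a convex combination of functionals $\vp\mapsto c_aA_{\omega_a}\vp(q)$ with $q\in\Delta_a(r)$. All the pairs $(q,\omega_a)$ are admissible. We now write each of these functionals exactly as a sum of tilted ones.

\medskip
\underline{Type I.} Choose a unit vector $e\in\RR^3$ orthogonal to $q$ and $\omega_a$, and put $\omega_\pm=\omega_a\cos\theta\pm e\sin\theta$. The pairs $(q,\omega_\pm)$ are admissible, and
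$$A_{\omega_a}\vp(q)=\frac{A_{\omega_+}\vp(q)+A_{\omega_-}\vp(q)}{2\cos\theta}.$$

\medskip
\underline{Type II.} Write $\omega(t)=(\cos t,\sin t)$ and $\omega_a=\omega(t_a)$. For fixed $\vp$ and $q$, the function $t\mapsto A_{\omega(t)}\vp(q)$ is a trigonometric polynomial of degree at most $(D-1)/2$. Trigonometric interpolation at $D$ points gives real numbers $\lambda_1,\dots,\lambda_D$, independent of $\vp$, such that
$$A_{\omega_a}\vp(q)=\sum_{i=1}^D\lambda_i\,A_{\omega(t_a+i\theta)}\vp(q).$$

\medskip
We have obtained a finite family satisfying (a), (b) and (d). It remains to put it in general position. We move the centers one at a time, each $p_b$ within the hyperplane $H_b=p_b+\omega_b^\perp$. This preserves admissibility and (d), and sufficiently small moves preserve (a) and (b).

Let $b'$ be an atom already placed. All directions are within an angle $3/8$ of $e_1$, so each of the lines $\pm\ell_{b'}$ meets $H_b$ in exactly one point. Consequently the conditions
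$$p_b\notin\ell_{b'}\cup-\ell_{b'},\qquad p_{b'}\notin\ell_b\cup-\ell_b,\qquad p_b\notin-\ell_b$$
exclude only finitely many positions of $p_b$ in $H_b$. For type I we also require $\ell_b\cap\ell_{b'}=\emptyset$, which excludes at most a line in the plane $H_b$. All these conditions can thus be met by arbitrarily small moves, and the resulting family is separated.

Property (c) holds for type I by construction. For type II, two children of the same parent either have directions making an angle at least $\theta$, or have the same direction. In the latter case their axes are parallel and, by separation, distinct.
\end{proof}

\section{Null series}\label{sec:null}

In this section we state and prove our main result. It is deduced from Proposition~\ref{prop:alt}, which provides two distributions whose Mehler transforms are small on alternating ranges of $s$.

\begin{Theorem}[Failure of uniqueness]\label{th:main}
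Let $n\ge5$ and $A\ge2$ be integers. There is a non-zero, real, compactly supported distribution $u$ on $\RR^n$ such that, for every $x\in\RR^n$,
$$|\PP_ku(x)|\lesssim_x(1+k)^{-A}\quad\forall k\in\NN_0\qquad\text{and}\qquad\sum_{k\in\NN_0}\PP_ku(x)=0.$$
For $n=6$ one can take $u=\nu^0\otimes\nu^1$, where $\nu^0$ and $\nu^1$ are distributions on $\RR^3$ satisfying
\begin{equation}\label{eq:orderone}
|\ip{\nu^\sigma,\vp}|\lesssim\sup_B|\nabla\vp|\qquad\forall\vp\in C^\infty(\RR^3).
\end{equation}
\end{Theorem}

\begin{Proposition}[Decay on alternating ranges]\label{prop:alt}
For each $\sigma\in\{0,1\}$, fix an integer $M_\sigma\ge1$ and one of the two types, with $m\ge M_\sigma+1$ if the type is \textup{II}. Let $d_\sigma$ be the corresponding dimension. Then there are non-zero real distributions $\nu^\sigma$ on $\RR^{d_\sigma}$, supported in $B$ and with $\|\nu^\sigma\|<\infty$, and numbers $\tau_0>\tau_1>\cdots$ tending to zero, with the following property. For each $\sigma$ and each $x\in\RR^{d_\sigma}$,
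\begin{equation}\label{eq:alt}
|G\nu^\sigma(x,z)|\lesssim_x s^{M_\sigma}\qquad\text{if }z\in\DD\text{ and }\tau_{j+1}\le s\le\tau_j,
\end{equation}
for all sufficiently large $j\equiv\sigma\pmod2$, with a constant independent of $j$. If $\nu^\sigma$ corresponds to type \textup{I}, it satisfies \eqref{eq:orderone}.
\end{Proposition}

We first deduce the theorem and then prove the proposition.

\begin{proof}[Proof of Theorem \ref{th:main}]
Set
$$M_1=3A+4,\qquad m=M_1+1,\qquad M_0=3A+2m+2.$$
We apply Proposition~\ref{prop:alt} with type I for $\sigma=0$. For $\sigma=1$ we use type II if $n=5$ and type I if $n=6$. Let $u=\nu^0\otimes\nu^1\ne0$, and fix $x=(x',x'')\in\RR^3\times\RR^{n-3}$.

If $s$ is small, then $\tau_{j+1}\le s\le\tau_j$ for some large $j$. We apply \eqref{eq:alt} to the factor whose index has the parity of $j$, and \eqref{eq:bright} to the other factor. By \eqref{eq:sym},
$$|Gu(x,z)|\lesssim_x\begin{cases}s^{M_0}\,s^{-(2m+2)}&\text{if $j$ is even},\\ s^{-7/2}\,s^{M_1}&\text{if $j$ is odd}.\end{cases}$$
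Using \eqref{eq:bright} when $s$ is bounded below, we conclude that
\begin{equation}\label{eq:flat}
|Gu(x,z)|\lesssim_x s^{3A}\qquad\forall z\in\DD.
\end{equation}
For $n>6$, we take the tensor product of the six-dimensional example with a non-zero real function in $C_c^\infty(\RR^{n-6})$. Its Mehler transform is bounded by Lemma~\ref{lem:smooth}, so \eqref{eq:flat} still holds.

Lemma~\ref{lem:size} remains valid with any ball in place of $B$. Hence there is $\kappa>0$ such that $|\partial_z^lGu(x,z)|\lesssim_xs^{-\kappa-2l}$ for each $l$. The Taylor coefficients of $Gu(x,\cdot)$ are the numbers $\PP_ku(x)$, so the theorem follows from \eqref{eq:flat} and Lemma~\ref{lem:taylor}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alt}]
Objects with an even index $j$ belong to the factor $\sigma=0$, and those with an odd index to the factor $\sigma=1$. We write $M_j$ and $\beta_j$ for the exponents of the corresponding factor, and we let $D$ be the larger of the two constants from Definition~\ref{def:atoms}.

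\medskip
\underline{Step 1: Choice of the parameters.}
Each of the families $\cA_0$ and $\cA_1$ consists of one atom $(p,e_1,1)$. For type I we take $p=e_2$. For type II we take $p=(\alpha,1)$, where $\alpha\in[0,1]$ is not a common zero of the polynomials $b_l$. These families are separated, and their point distributions are non-zero.

Given a separated family $\cA_j$, we put $\rho_j=\rho(\cA_j)$ and choose positive numbers $\theta_j$ and then $r_j$ such that
\begin{equation}\label{eq:param}
\theta_j\le\frac{2^{-j}\rho_j}{100D},\qquad\theta_j\le\frac{\ve_{j-2}}{100D}\ \text{ if }j\ge2,\qquad r_j\le2^{-j}\theta_j.
\end{equation}
The numbers $\ve_j$ are specified below. We set
$$\nu_j=\Lambda_{\cA_j,r_j},\qquad K_j=K(\cA_j,r_j,j).$$
We take $r_j$ so small that $\nu_j\ne0$ if $j\le1$, and
\begin{equation}\label{eq:cauchy}
\|\nu_j-\nu_{j-2}\|\le\ve_{j-2}\qquad\text{if }j\ge2.
\end{equation}
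This is possible by \eqref{eq:shrink} and the definition of $\cA_j$ below. Lemma~\ref{lem:decay} applies with an exponent larger than $M_j$. We may therefore choose $\tau_j\in(0,1)$, with $\tau_j<\tau_{j-1}/2$ if $j\ge1$, such that
\begin{equation}\label{eq:dark}
|G\nu_j(x,z)|\le s^{M_j}\qquad\text{if }x\in K_j\text{ and }s\le\tau_j.
\end{equation}

Only after $\tau_{j+1}$ has been fixed do we choose $\ve_j>0$. We require
\begin{equation}\label{eq:eps}
\ve_j\le r_j,\qquad\ve_j\le\tau_{j+1}^{M_j+\beta_j},\qquad\ve_j\le\tfrac14\|\nu_j\|\ \text{ if }j\le1,
\end{equation}
and also
\begin{equation}\label{eq:darknear}
|G\nu_j(x,z)|\le2s^{M_j}\qquad\text{if }\dist(x,K_j)\le2\ve_j\text{ and }\tau_{j+1}\le s\le\tau_j.
\end{equation}
The last condition holds for small $\ve_j$ by \eqref{eq:dark}, because $G\nu_j$ is uniformly continuous on the product of any compact set with $\{z\in\overline\DD:s\ge\tau_{j+1}\}$. Finally, $\cA_{j+2}$ is the family given by Lemma~\ref{lem:refine} for $\cA_j$, $r_j$, $\theta_j$ and $\ve_j$. The order of the choices is thus
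$$(\cA_0,\theta_0,r_0,\tau_0),\ \ (\cA_1,\theta_1,r_1,\tau_1),\ \ \ve_0,\ \ (\cA_2,\theta_2,r_2,\tau_2),\ \ \ve_1,\ \ (\cA_3,\theta_3,r_3,\tau_3),\ \ \dots$$

We count an atom among its own descendants. By \eqref{eq:param} and \eqref{eq:eps}, we have $100D\theta_{j+2}\le\ve_j\le r_j\le\theta_j$. Summing the bounds in Lemma~\ref{lem:refine}(b), we see that every descendant $b$ of an atom $a\in\cA_i$ satisfies
\begin{equation}\label{eq:desc}
|p_b-p_a|\le3r_i,\qquad\angle(\omega_b,\omega_a)\le2D\theta_i.
\end{equation}
In particular, all directions stay within an angle $1/50$ of $e_1$, and all discs stay within distance $1/2$ of the initial center. So the hypotheses of Lemma~\ref{lem:refine} hold at every step.

\medskip
\underline{Step 2: The limit distributions.}
By \eqref{eq:cauchy}, the distributions $\nu_j$ with $j\equiv\sigma$ converge in norm to a real distribution $\nu^\sigma$ supported in $B$, and
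\begin{equation}\label{eq:tail}
\|\nu^\sigma-\nu_j\|\le2\ve_j.
\end{equation}
Taking $j=\sigma$ and using \eqref{eq:eps}, we get $\nu^\sigma\ne0$. For type I, Lemma~\ref{lem:refine}(d) shows that $\sum_{a\in\cA_j}|c_a|\le\prod_i(\cos\theta_i)^{-1}<\infty$, which yields \eqref{eq:orderone}.

\medskip
\underline{Step 3: Every point is eventually close to $K_j$.}
Fix $\sigma$ and $x\in\RR^{d_\sigma}$. In this step all indices have the parity of $\sigma$. We claim that
\begin{equation}\label{eq:claim}
\dist(x,K_j)\le2\ve_j\qquad\text{for all sufficiently large }j.
\end{equation}
We may assume that $x\notin K_j$ for infinitely many $j$. The sets $K_j$ are symmetric, so after replacing $x$ by $-x$ if necessary, the set of atoms
$$\cS=\bigcup_j\{a\in\cA_j:\dist(x,\ell_a)<2r_j\}$$
is infinite.

If $a\in\cS$, the point of $\ell_a$ nearest to $x$ has the form $p_a+t'\omega_a$ with $|t'|\le|x|+3$. It follows from \eqref{eq:desc} that
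\begin{equation}\label{eq:anc}
\dist(x,\ell_b)\le C_x\theta_i\qquad\text{whenever }b\in\cA_i\text{ has a descendant in }\cS,
\end{equation}
where $C_x=5+2D(|x|+3)$.

Each family is finite. By the pigeonhole principle, there is a chain of atoms $a_i\in\cA_i$ such that $a_i$ is the parent of $a_{i+2}$ and every $a_i$ has infinitely many descendants in $\cS$. By \eqref{eq:desc}, their centers and directions converge to some $p$ and $\omega$, with
\begin{equation}\label{eq:limit}
|p-p_{a_i}|\le3r_i,\qquad\angle(\omega,\omega_{a_{i+2}})\le2D\theta_{i+2}\le\theta_i/2.
\end{equation}
Letting $i\to\infty$ in \eqref{eq:anc}, we find that $x=p+t\omega$ for some $t\in\RR$.

We show that $t=0$. Suppose that $t\ne0$. Since $\angle(\omega_{a_i},\omega_{a_{i+2}})\ge\theta_i$, estimate \eqref{eq:limit} gives $\angle(\omega,\omega_{a_i})\ge\theta_i/2$. As $r_i/\theta_i\to0$, for large $i$ we obtain
$$\dist(x,\ell_{a_i})\ge|t|\sin(\theta_i/2)-3r_i>2r_i.$$
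Thus $a_i\notin\cS$ for all large $i$.

Next, let $b\ne a_{i+2}$ be another child of $a_i$, and suppose that $b$ has a descendant in $\cS$. By \eqref{eq:anc}, both $\ell_b$ and $\ell_{a_{i+2}}$ pass within $C_x\theta_{i+2}$ of $x$. For large $i$ this is less than $\rho_{i+2}/2$, so the two axes are not disjoint. Lemma~\ref{lem:refine}(c) then gives $\angle(\omega_b,\omega_{a_{i+2}})\ge\theta_i$, and hence $\angle(\omega,\omega_b)\ge\theta_i/2$. Since $|p-p_b|\le6r_i$, we get
$$|t|\sin(\theta_i/2)-6r_i\le\dist(x,\ell_b)\le C_x\theta_{i+2}\le C_xr_i,$$
which is impossible for large $i$.

Consequently, for $i_0$ large, every descendant of $a_{i_0}$ in $\cS$ lies on the chain, while no $a_i$ with $i\ge i_0$ belongs to $\cS$. This contradicts the choice of the chain. Therefore $t=0$ and $x=p$. By Lemma~\ref{lem:refine}(b) and \eqref{eq:limit}, for every $j$,
$$\dist(x,K_j)\le\dist(p,\Delta_{a_j}(r_j))\le\ve_j+3r_{j+2}\le2\ve_j.$$
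This proves \eqref{eq:claim}.

\medskip
\underline{Step 4: Conclusion.}
Let $j\equiv\sigma$ be so large that \eqref{eq:claim} holds, and let $\tau_{j+1}\le s\le\tau_j$. By \eqref{eq:darknear}, \eqref{eq:bright}, \eqref{eq:tail} and \eqref{eq:eps},
$$|G\nu^\sigma(x,z)|\le|G\nu_j(x,z)|+|G(\nu^\sigma-\nu_j)(x,z)|\lesssim_xs^{M_\sigma}+s^{-\beta_j}\tau_{j+1}^{M_\sigma+\beta_j}\le2s^{M_\sigma}.$$
The implicit constant does not depend on $j$, and \eqref{eq:alt} follows.
\end{proof}

\section{Consequences and complements}\label{sec:app}

In this section we use Theorem~\ref{th:main} to construct null series with decaying coefficients (Theorem~\ref{th:coeff}) and solutions of the Schr\"odinger equation with zero pointwise initial values (Corollary~\ref{cor:schr}). We then show that uniqueness does hold when the partial sums are locally bounded (Proposition~\ref{prop:bounded}).

\subsection{Null series with decaying coefficients}
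In the trigonometric theory, the first step towards uniqueness is to show that the coefficients tend to zero. For Hermite series in high dimensions, even power decay is not sufficient.

\begin{Theorem}[Decaying coefficients]\label{th:coeff}
Let $q\ge2$ and $n\ge6q$ be integers. There is a non-trivial null series \eqref{eq:series} on $\RR^n$ such that $\sum_k|Y_k(x)|<\infty$ for every $x$ and
$$|c_\xi|\lesssim(1+|\xi|)^{-(q-2)/4}\qquad\forall\xi\in\NN_0^n.$$
In particular, the coefficients can be taken bounded if $n\ge12$, and tending to zero if $n\ge18$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{th:coeff}]
We may assume that $n=6q$, since further variables can be added by multiplying by $h_0$. Let $u=\nu^0\otimes\nu^1$ be the distribution on $\RR^6$ given by Theorem~\ref{th:main}.

On bounded intervals we have the classical estimates $|h_k|\lesssim(1+k)^{-1/4}$ and $|h_k'|\lesssim(1+k)^{1/4}$. The first is contained in \cite[Lemma 1.5.1]{Than}, and the second follows from the first and the identity $h_k'(y)=\sqrt{2k}\,h_{k-1}(y)-yh_k(y)$. Hence \eqref{eq:orderone} implies that, for $\eta=(\eta',\eta'')\in\NN_0^3\times\NN_0^3$,
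\begin{equation}\label{eq:coef6}
|\ip{u,h_\eta}|\lesssim(1+|\eta'|)^{1/2}(1+|\eta''|)^{1/2}\prod_{i=1}^6(1+\eta_i)^{-1/4}.
\end{equation}

For $v\in\RR^q$ put $y=q^{-1/2}(v_1+\dots+v_q)$. Multiplying $q$ copies of \eqref{eq:gen}, with $t/\sqrt q$ in place of $t$, gives
\begin{equation}\label{eq:add}
\sum_{\gamma\in\NN_0^q,\ |\gamma|=k}w_\gamma h_\gamma(v)=\pi^{-(q-1)/4}e^{-(|v|^2-y^2)/2}h_k(y),\qquad w_\gamma=\Big(\frac{|\gamma|!}{\gamma!\,q^{|\gamma|}}\Big)^{1/2}.
\end{equation}
For fixed $|\gamma|$, the number $w_\gamma$ is largest when the entries of $\gamma$ differ by at most one. Stirling's formula then yields $w_\gamma\lesssim(1+|\gamma|)^{-(q-1)/4}$.

Given $\xi=(\gamma^1,\dots,\gamma^6)\in(\NN_0^q)^6$, let $\eta=(|\gamma^1|,\dots,|\gamma^6|)$ and define
$$c_\xi=\ip{u,h_\eta}\prod_{i=1}^6w_{\gamma^i}.$$
These coefficients are not all zero. Applying \eqref{eq:add} in each of the six groups of variables, we find that $Y_k(x)=E(x)\,\PP_ku(y)$, where $E(x)>0$ and $y\in\RR^6$ depend on $x$ but not on $k$. Thus the series converges absolutely to zero everywhere. Finally, by \eqref{eq:coef6},
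\begin{align*}
|c_\xi|&\lesssim(1+|\eta'|)^{1/2}(1+|\eta''|)^{1/2}\prod_{i=1}^6(1+\eta_i)^{-q/4}\\
&\le\big((1+|\eta'|)(1+|\eta''|)\big)^{-(q-2)/4}\le(1+|\xi|)^{-(q-2)/4}.\qedhere
\end{align*}
\end{proof}

\begin{Remark}
If $|c_\xi|\lesssim(1+|\xi|)^{-\lambda}$ with $\lambda>n/2$, then the series converges in $L^2(\RR^n)$, so it can be a null series only if it is trivial. For $n\ge12$, the infimum of the exponents $\lambda$ that guarantee uniqueness therefore lies between $(\lfloor n/6\rfloor-2)/4$ and $n/2$. In particular, it grows linearly with the dimension.
\end{Remark}

\subsection{The Schr\"odinger equation}
The next result shows that a solution of the Schr\"odinger equation for $\LL$ is not determined by its pointwise initial values.

\begin{Corollary}\label{cor:schr}
For $n\ge5$ there is a smooth solution $v\not\equiv0$ of $i\partial_tv=\LL v$ on $\RR^n\times(0,\pi/2)$, of at most polynomial growth in $x$ for each $t$, such that $\lim_{t\to0^+}v(x,t)=0$ for every $x\in\RR^n$.
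\end{Corollary}

\begin{proof}
Let $u$ be as in Theorem~\ref{th:main} and put $v(x,t)=e^{-int}Gu(x,e^{-2it})$. Smoothness and polynomial growth follow from the proof of Lemma~\ref{lem:size}. The identity $(2z\partial_z+n)Gu=\LL Gu$ extends by continuity from $\DD$ to $\overline\DD\setminus\{\pm1\}$, and it gives the equation. The limit follows from \eqref{eq:flat}. If $v\equiv0$, then each $Gu(x,\cdot)$ is continuous on $\overline\DD$ and vanishes on an arc of the circle. It then vanishes identically, and so $u=0$.
\end{proof}

\subsection{Locally bounded partial sums}
The constants in Theorem~\ref{th:main} cannot be locally bounded in $x$. More generally, the following holds with no assumption on the coefficients.

\begin{Proposition}\label{prop:bounded}
Let $n\ge2$. If the partial sums of \eqref{eq:series} tend to zero in $\mathscr{D}'(\RR^n)$, then all the coefficients vanish. In particular, a null series with locally uniformly bounded partial sums is trivial.
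\end{Proposition}

\begin{proof}
Let $S\ne0$ be a real homogeneous harmonic polynomial of degree $l$. Let $\Pi$ be the orthogonal projection of $L^2(\RR^n)$ onto the products of $S$ with radial functions. By the Schur orthogonality relations, $\Pi$ is a weighted average over $O(n)$, so it preserves $C_c^\infty(\RR^n)$ and each $W_k$.

Put $\mu=l+n/2-1\ge0$, and let $L_j^\mu$ denote the Laguerre polynomials. The functions
$$\psi_j(x)=S(x)\frac{L_j^\mu(|x|^2)}{L_j^\mu(0)}e^{-|x|^2/2}\in W_{l+2j},\qquad j\in\NN_0,$$
form an orthogonal basis of the range of $\Pi$, and their $L^2$ norms are bounded. Thus $\Pi Y_{l+2j}=\gamma_j\psi_j$ for some numbers $\gamma_j$, the other $\Pi Y_k$ vanish, and $\sum_j\gamma_j\psi_j=0$ in $\mathscr{D}'(\RR^n)$.

By the Banach--Steinhaus theorem, there is $N$ such that $|\gamma_j\ip{\psi_j,\vp}|\lesssim\|\vp\|_{C^N}$ for all $j$ and all test functions $\vp$ supported in the unit ball. The power series of $L_j^\mu$ gives $|L_j^\mu(t)/L_j^\mu(0)-1|\le e^{jt}-1<1/2$ for $t\ge0$ with $jt\le1/4$. We test against $\vp(x)=S(x)\chi(4(1+j)|x|^2)$, where $\chi\in C_c^\infty((-1,1))$ is non-negative and $\chi(0)>0$. This shows that $\gamma_j$ grows at most polynomially.

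Therefore $\sum_j\gamma_j\psi_j$ converges in $\mathscr{S}'(\RR^n)$, necessarily to zero, and all the $\gamma_j$ vanish. The ranges of the projections $\Pi$ span a dense subspace of $L^2(\RR^n)$ as $S$ varies, so $Y_k=0$ for every $k$. The last assertion follows by dominated convergence.
\end{proof}

\appendix
\section{An estimate for Taylor coefficients}

In this appendix we prove the lemma used at the end of the proof of Theorem~\ref{th:main}. It is important there that the required order of vanishing does not depend on $\kappa$.

\begin{Lemma}\label{lem:taylor}
Let $A\ge2$ be an integer, let $\kappa>0$, and let $F(z)=\sum_ka_kz^k$ be holomorphic in $\DD$. Suppose that
$$|F(z)|\le Cs^{3A}\qquad\text{and}\qquad|F^{(l)}(z)|\le C_l\,s^{-\kappa-2l}\qquad\forall z\in\DD,\ l\in\NN.$$
Then $|a_k|\lesssim(1+k)^{-A}$ and $\sum_ka_k=0$.
\end{Lemma}

\begin{proof}
We first show that $F^{(A)}$ is bounded. This is clear where $s\ge1/4$. Suppose that $s=s(z)<1/4$, so that $|z|>1/2$. Let $I\subset\DD$ be the segment of length $h=s^3$ that starts at $z$ and points towards the origin. For $z'\in I$ we have $|s(z')-s|\le2h\le s/2$.

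Fix an integer $l\ge3A+\kappa$. Taylor's formula and the equivalence of norms on polynomials of degree less than $l$ give
$$|F^{(A)}(z)|\lesssim h^{-A}\sup_I|F|+h^{l-A}\sup_I|F^{(l)}|\lesssim1+s^{l-3A-\kappa}\lesssim1.$$
Cauchy's estimates for the bounded function $F^{(A)}$ now yield $|a_k|\lesssim(1+k)^{-A}$. Since $A\ge2$, the series $\sum_ka_k$ converges absolutely, and its sum equals $\lim_{z\to1^-}F(z)=0$.
\end{proof}

\end{document}
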